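\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The blow-up rates at an isolated singularity of the critical polyharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\ge2$ and $n\ge2m+2$. We show that a positive solution of $(-\Delta)^mu=u^{(n+2m)/(n-2m)}$ in a punctured ball can blow up with exact order $|X|^{-\gamma}$ if and only if $\gamma=(n-2m)/2$ or $\gamma>n-2m+2$. More generally, for every continuous $\varphi$ which exceeds $r^{-(n-2m+2)}$ by a fixed power of $|\log r|$, we construct a solution with $\limsup u/\varphi=1$. Its lower limit is zero, and $-\Delta u$ tends to a negative constant away from one line. The proof uses a balanced ladder of bubbles in a logarithmic cusp, and small pairs of bubbles whose size is controlled by the stress of the ladder.
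\end{abstract}

\section{Introduction}

Let $m\ge2$ and $n>2m$ be integers, and put $s=n-2m$. We study positive solutions of
\begin{equation}\label{pde}
(-\Delta)^mu=u^{p}\quad\text{in }B_1\setminus\{0\}\subset\R^n,\qquad p=\frac{n+2m}{n-2m}.
\end{equation}
For the second-order equation, Caffarelli, Gidas and Spruck \cite{CGS} proved that at a nonremovable singularity
\begin{equation}\label{fowler}
C^{-1}|X|^{-s/2}\le u(X)\le C|X|^{-s/2}.
\end{equation}
Jin and Xiong \cite{JX} obtained \eqref{fowler} for $m\ge2$ under the conditions
\begin{equation}\label{signs}
(-\Delta)^ku\ge0\quad\text{near the origin},\qquad 1\le k\le m-1.
\end{equation}
At a nonremovable singularity these conditions hold whenever $u=O(|X|^{-s-2})$; see \cite[Proposition 2.3]{JX} and \cite[Corollary 2.3]{HLP}. Huang, Li and Pu \cite{HLP} showed that they are equivalent to $\liminf_{X\to0}u>0$.

Wei, Yang and Yang \cite{WYY} proved that \eqref{signs} can fail for $m=2$ and every $n\ge5$. Similar examples are given in \cite{HLP}. In \cite{WYY}, $-\Delta u$ has a negative limit along a subspace of codimension two, the spherical minimum has order $r^\beta$, and the peaks have order $r^{-s-\beta}$. The exponent $\beta\in(2,4)$ is determined by the number of vertices of a polygon, so only a sequence of values is obtained. For $n\ge6$ this sequence tends to $2$. With a suitable nonconstant coefficient in front of $u^p$, arbitrarily large solutions were constructed in \cite{TZ,T,DY,DYY}.

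This leaves the question of which rates occur for \eqref{pde} itself. We show that, up to a logarithm, every rate above $r^{-s-2}$ occurs exactly. Write $X=(y,w)\in\R\times\R^{n-1}$.

\begin{theorem}\label{main}
Let $m\ge2$ and $n\ge2m+2$. Let $\varphi:(0,1)\to(0,\infty)$ be continuous, with
\begin{equation}\label{phi}
\liminf_{r\to0}\ r^{s+2}|\log r|^{-3(s+2)}\varphi(r)>0.
\end{equation}
Then \eqref{pde} has a positive solution $u\in C^\infty(B_1\setminus\{0\})$ such that
\begin{equation}\label{rate}
\liminf_{X\to0}u(X)=0,\qquad \limsup_{X\to0}\frac{u(X)}{\varphi(|X|)}=1.
\end{equation}
Moreover, there is $c_*>0$ such that, for every $\eps\in(0,1)$,
\begin{equation}\label{negative}
\lim_{X\to0,\ |w|\ge\eps|X|}(-\Delta u)(X)=-c_*.
\end{equation}
\end{theorem}

No upper bound is imposed on $\varphi$. For powers we obtain the complete list of rates.

\begin{corollary}\label{cor}
Let $m\ge2$ and $n\ge2m+2$.
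\begin{enumerate}
\item[(i)] Let $\gamma>0$. There is a positive solution of \eqref{pde} with $0<\limsup_{X\to0}|X|^\gamma u<\infty$ if and only if $\gamma=s/2$ or $\gamma>s+2$.
\item[(ii)] For every $\beta>2$ there is a positive singular solution satisfying \eqref{negative} and $0<\liminf_{X\to0}|X|^{-\beta}u<\infty$.
\item[(iii)] There is a positive singular solution satisfying \eqref{negative} and, for small $r$,
\[
\min_{|X|=r}u\asymp r^2|\log r|^{-\frac2{s-1}},\qquad
\max_{|X|=r}u\le Cr^{-s-2}|\log r|^{\frac{s+2}{s-1}}.
\]
\end{enumerate}
\end{corollary}

For the biharmonic equation this covers all $n\ge6$. We do not treat $n=2m+1$, where the lattice sums below diverge. We also do not determine the optimal logarithmic factor in \eqref{phi}.

Let us outline the proof. From \cite{WYY,HLP} we take the general scheme: a degenerate quadratic background, point masses with their Taylor polynomials of degree two subtracted, vanishing of the regular value and gradient at each mass, and Pohozaev identities to remove the multipliers. Our configuration is different, and it is not self-similar.

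The background is a positive definite form $A(w)$, which vanishes on the $y$-axis. The subtracted polynomials make the field negative in a cusp of width $y|\log y|^{-1/(s-1)}$ about this axis. We fill the cusp with a ladder of masses. This already produces the orders in Corollary~\ref{cor}(iii).

The eigenvalues of $A$ remain free. We choose them so that the field is slightly negative on a circle between any two rungs, and we fill each circle with a light ring of either $2N$ or $N$ masses. Next to a ring of the first type, the field has a local minimum close to zero. If this minimum is negative, it is filled by a pair of masses. The pair becomes lighter, and its bubbles become taller, as the minimum approaches zero.

The two types of ring give different stresses in the ladder. A long block of the second type changes the stress gradually over many preceding cells, and the minima pass through zero. A nested interval argument, similar in spirit to Jarn\'{\i}k's construction of numbers with a given order of approximation \cite{J}, then gives \eqref{rate}.

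Sects.~\ref{sec:geo} and~\ref{sec:cell} treat the point masses, and Sect.~\ref{sec:bubble} treats one bubble. The solutions are constructed in Sect.~\ref{sec:solve}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Sect.~\ref{sec:end}. From now on $s\ge2$ and $a=s/2$, and $\zeta$ is the Riemann zeta function.

\section{A positive balanced configuration}\label{sec:geo}

\subsection{Balance and stress}

In this section and the next, points are written $(t,w)\in\R\times\R^{n-1}$. A \emph{configuration} is a discrete set of points $q$ with masses $M_q$, divided into consecutive finite cells indexed by $j\in\Z$. Given a diagonal form $A$ and a number $g>0$, its \emph{field} is
\[
A(w)-g+\sum_qM_q|X-q|^{-s}.
\]
The \emph{regular part} at $q$ is the field without the term of $q$. The configuration is \emph{balanced} if the regular value and gradient vanish at every $q$. The \emph{stress} after cell $j$ is
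\[
\tau_j=s\sum M_qM_{q'}(t'-t)|q-q'|^{-s-2},
\]
summed over $q=(t,w)$ in the cells $\le j$ and $q'=(t',w')$ in the cells $>j$.

Suppose that the cells repeat with period $d$. Let $\mathsf M$ be the mass of one cell, and put
\[
\mathsf E=\sum_{q\text{ in one cell}}M_q\Big(A(w)-g+\frac12\sum_{q'\ne q}M_{q'}|q-q'|^{-s}\Big),\qquad
f=\frac{2g}{s+3}\,\frac{\mathsf M}{d}.
\]
Balanced configurations are critical points of $\mathsf E$ at fixed $d$, and $\tau=-\partial_d\mathsf E$. Multiplying lengths by $r$, masses by $r^{s+2}$ and $g$ by $r^2$ multiplies $\mathsf E$ by $r^{s+4}$. Differentiation at $r=1$ gives, for a balanced configuration,
\begin{equation}\label{virial}
(s+3)f+\tau=-(s+4)\mathsf E/d.
\end{equation}
Hence $\tau=f$ if and only if $\tau=-\mathsf E/d$, that is, if and only if $\mathsf E/d$ is also critical in $d$.

\subsection{The ladder}

For $k=0,1$ put
\[
P_k=\sum_{j\ge1}(jd)^{-s-2k},\qquad D_k=\sum_{j\ge1}(1+j^2d^2)^{-a-k},\qquad E=1+2P_0+2D_0.
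\]
The $j$th \emph{rung} consists of unit masses at $t=jd$, $w=(\pm\frac12,0,\dots,0)$. This ladder is balanced when the coefficient $\lambda$ of $w_1^2$ in $A$, and the number $g$, are
\begin{equation}\label{lambda}
\lambda=s(1+2D_1),\qquad g=E+\lambda/4.
\end{equation}
Then $\mathsf E=-E$ and $\tau=-E'(d)$. The condition $\tau=f$ becomes $(dE)'=0$, or
\begin{equation}\label{gap}
2(s-1)(P_0+D_0)-2sD_1=1.
\end{equation}
We have $D_0\le P_0$ and $D_1\le D_0/(1+d^2)$. So for $d\ge1$ the left side lies between $2(s-1)P_0$ and $4(s-1)P_0$, and there is a root $d>1$ with
\begin{equation}\label{dbounds}
2(s-1)\zeta(s)\le d^s\le4(s-1)\zeta(s).
\end{equation}
For $s=3$ the left side of \eqref{gap} is less than $0.95$ at $d=2$, and we take $d<2$. Fix this $d$, and call the stress $\tau_*$. By \eqref{gap}, $\lambda=(s-1)E$. By \eqref{dbounds},
\begin{equation}\label{small}
2P_1\le\frac12,\qquad 2D_1\le\frac1{(s-1)(1+d^2)}\le\frac16\qquad(s\ge3).
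\end{equation}
For $s=2$, put $v_0=\pi/d$. Then $E=v_0^2/3+v_0\coth v_0$, and \eqref{gap} reads $\sinh^2v_0=3$. Thus
\begin{equation}\label{two}
v_0=1.3169\ldots,\qquad d^2=5.690\ldots,\qquad \lambda=E=2.0988\ldots\qquad(s=2).
\end{equation}

We shall use the following fact, as in \cite{WYY}. For $c\ge0$, the function $\sum_{k\in\Z}(c+(t-k)^2)^{-a}$ attains its minimum only at the half-integers, and its second derivative is positive there. Indeed, it is a positive superposition of periodic Gaussians, and these have the stated property by Jacobi's product formula.

Write $\hat w=(w_2,\dots,w_5)$. This is possible because $n\ge6$.

\begin{lemma}\label{positive}
There are $\lambda_*\in(0,\lambda)$ and $R>0$ with the following property. For
\[
A_0(w)=\lambda_*|\hat w|^2+\lambda(|w|^2-|\hat w|^2),
\]
the field $F_0$ of the ladder is nonnegative. It vanishes exactly on the spheres
$S_j=\{t=(j+\frac12)d,\ |w|=|\hat w|=R\}$,
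and its Hessian is positive definite in the directions normal to $S_j$.
\end{lemma}

\begin{proof}
Put $V(U)=2\sum_{j\in\Z}(U+\frac14+(j+\frac12)^2d^2)^{-a}$. We claim that
\begin{equation}\label{axis}
\lambda U+V(U)>g\qquad(U\ge0).
\end{equation}
For $s=2$ and $x^2=U+\frac14$, we have
\[
V=2v_0x^{-1}\tanh(v_0x)\ge2v_0^2(1-v_0^2x^2/3)\ge2.96-2.01U.
\]
Since $g<2.63$, the claim follows from \eqref{two}.

For $s\ge3$, put $Y=U+(1+d^2)/4$ and $Y_0=\frac12+\frac1{s-1}+\frac{d^2}4$. Then $V>4Y^{-a}$ and $g-\lambda U=\lambda(Y_0-Y)$. By \eqref{small},
\[
\lambda Y^a(Y_0-Y)\le\frac73\Big(\frac a{a+1}\Big)^{a+1}Y_0^{a+1}.
\]
The upper bounds for $d$ give
\[
\begin{array}{c|ccccccc}
s&3&4&5&6&7\text{ to }9&10\text{ to }15&\ge16\\\hline
Y_0\le&2&1.74&1.52&1.39&1.29&1.13&1
\end{array}
\]
The right side is therefore at most $\frac73\cdot\frac8{27}\cdot5.7<4$ for $s=3,4$, and at most $\frac7{3\mathrm e}\cdot4.4<4$ for $s\ge5$. This proves \eqref{axis}.

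The function $V$ is strictly convex and tends to zero. Hence $\lambda_*=\max_{U>0}(g-V(U))/U$ belongs to $(0,\lambda)$, and the maximum is attained at a single point $U=R^2$. For fixed $w$, the field is smallest at $t\in(\Z+\frac12)d$. There, with $U=|w|^2$, the potential of the ladder is $\frac12(V(U-w_1)+V(U+w_1))\ge V(U)$. Thus
\[
F_0\ge(\lambda-\lambda_*)(|w|^2-|\hat w|^2)+\lambda_*U-g+V(U),
\]
with equality on the midplanes when $w_1=0$. The lemma follows.
\end{proof}

\subsection{The linearization}

Let $\alpha_j=(\alpha_j^1,\alpha_j^2,\alpha_j^3)$ be variations of the mass of each point of rung $j$, of its width, and of the gap between rungs $j$ and $j+1$. Let $(\mathcal A\alpha)_j$ be the resulting variations of the regular value, of the regular $w_1$-derivative, and of $\tau_j$. Since $s\ge2$, $\mathcal A$ is a convolution with a summable matrix kernel. Let $f'\alpha$ be the variation of $f$, computed cell by cell. Let $\iota$ insert a scalar sequence into the stress component.

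\begin{lemma}\label{inverse}
The operator $\mathcal A$ has a convolution inverse with summable kernel. The kernel of $f'\mathcal A^{-1}\iota$ has sum $-1/(s+3)$.
\end{lemma}

\begin{proof}
Up to constant factors in its rows, $\mathcal A$ is the Hessian of half the energy. By Wiener's lemma, it suffices to show that this Hessian is coercive on $\ell^2$. The background and the interaction inside rung $j$ contribute
\[
(\alpha_j^1)^2+(\lambda-2s)\alpha_j^1\alpha_j^2+\tfrac12(s(s+1)+\lambda)(\alpha_j^2)^2.
\]
Two rungs $i\ne j$ give two terms $M_iM_j\mathrm e^{\phi}$, where $\phi=-a\log(t^2+w^2)$ is evaluated at $w=0$ and at $w=1$. The second variation of such a term is
\[
\mathrm e^\phi\big[(\alpha_i^1+\alpha_j^1+\dot\phi)^2-(\alpha_i^1)^2-(\alpha_j^1)^2+\ddot\phi\big].
\]
At $w=0$ we have $\ddot\phi=s(\dot t^2-\dot w^2)/t^2$. At $w=1$ we have $\ddot\phi\ge-s(\dot t^2+\dot w^2)/(1+t^2)$. In both cases $2\dot w^2\le(\alpha_i^2)^2+(\alpha_j^2)^2$. Discard the first square. The total coefficient of $\dot t^2$ is positive, so with $x=2D_1$ the Hessian is at least
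\[
\sum_j\Big[\frac{s-2-sx}{s-1}(\alpha_j^1)^2-s(1-x)\alpha_j^1\alpha_j^2+\frac s2(s+2-2P_1)(\alpha_j^2)^2+c(\alpha_j^3)^2\Big].
\]
For $s\ge3$, by \eqref{small}, this is coercive if $(2s+3)(s-2-sx)-s(s-1)(1-x)^2>0$. This expression is concave in $x$. It equals $s^2-6>0$ at $x=0$, and $(35s^2-29s-216)/36>0$ at $x=1/6$.

For $s=2$ we use the Fourier symbol $(H_{kl})$ at frequency $\xi\in(0,\pi]$, with the displacement of a rung as the third variable. Put $K(t)=t^{-2}+(1+t^2)^{-1}$ and $v=(\pi-\xi)/d\in[0,v_0)$. With sums over $j\ge1$,
\begin{align*}
H_{11}&=1+2\sum K(jd)\cos j\xi=\frac{v_0}{\sqrt3}\cosh v+\frac{v^2}2-\frac{v_0^2}6\ge0.471+0.88v^2,\\
H_{33}&=2\sum K''(jd)(1-\cos j\xi)\ge1.579\,(v_0^2-v^2)^2/4,\\
|H_{13}|&=2\Big|\sum K'(jd)\sin j\xi\Big|\le1.85\,v(v_0^2-v^2)/3.
\end{align*}
Without the numerical factors, the last two bounds are the exact sums for the kernel $t^{-2}$. For $H_{33}$ we used $K''(t)\ge1.579\cdot6t^{-4}$ for $t\ge d$. For $H_{13}$, write $-K'(jd)=2(2-c_j)(jd)^{-3}$. Here $0.2765<c_1<0.28$ and $0<c_j<2(jd)^{-2}$. Since $|\sin j\xi|\le j\sin\xi$, the sum $\sum(2-c_j)j^{-3}\sin j\xi$ is nonnegative, and
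\[
\sum c_jj^{-3}\sin j\xi\ge0.247\sin\xi\ge0.15\sum j^{-3}\sin j\xi.
\]
The other entries satisfy $|H_{12}|\le1+2D_1<1.05$, $H_{22}\ge4-2P_1>3.93$, and
\[
|H_{23}|=\Big|\sum\frac{8jd\sin j\xi}{(1+j^2d^2)^3}\Big|.
\]
To estimate the last entry, note that $\sum 8j^2d(1+j^2d^2)^{-3}<0.072$, so $|H_{23}|\le0.072\sin\xi$. Also $\sin\xi\le\xi(2\pi-\xi)/(2\pi)\cdot1.1$ on $(0,\pi]$, which gives $\sin\xi\le v_0^2-v^2$. Hence $|H_{23}|\le0.115\sqrt{H_{33}}$.

We now eliminate the third variable, keeping track of signs. The entry $H_{12}$ is negative, with $|H_{12}|\ge1-2D_1>0.95$. The entries $H_{13}$ and $H_{23}$ are the same imaginary unit times $2\sum K'(jd)\sin j\xi\le0$ and $\sum8jd(1+j^2d^2)^{-3}\sin j\xi\ge0$, respectively; in the last sum the first term dominates. Thus $H_{13}\overline{H_{23}}/H_{33}$ is nonpositive and has modulus at most $0.15$, so subtracting it decreases $|H_{12}|$. Finally $|H_{13}|^2/H_{33}\le0.964v^2$. The Schur complement has diagonal entries at least $0.32$ and $3.91$, and off-diagonal entry at most $1.05$ in modulus. It is uniformly positive. Since $H_{33}\ge c\xi^2$, coercivity in the gap variable follows.

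For the last assertion, consider the periodic balanced ladders near the given one, with $\lambda$ and $g$ fixed. At our ladder $\mathsf E/d$ is stationary, so \eqref{virial} gives $(s+3)\dot f+\dot\tau=0$.
\end{proof}

\subsection{Two straight chains}

For $Z\in\R^3$ and $i=1,2$, define
\[
F_i(Z)=\ell Z_2^2+(\ell+b)Z_3^2-1+\frac{i^s}{2\zeta(s)}\sum_{k\in i\Z}|Z-(k,0,0)|^{-s}.
\]
Both chains are balanced. For $i=1$ the potential term is smallest at $Z_1\in\Z+\frac12$. There it is a strictly convex function of $Z_2^2+Z_3^2$, decreasing from $2^s-1$ to $0$. As in Lemma~\ref{positive}, there is $\ell_*>0$ such that, for $\ell=\ell_*$ and $b>0$, the function $F_1$ is nonnegative and vanishes only at
\[
Z^*=(\tfrac12,\sqrt{U_*},0),\qquad U_*>0,
\]
and at its translates and reflections. The Hessian there is diagonal and positive, with third entry $2b$. Fix $b$ so small that this entry is the least. Since $F_2(2Z)\ge F_1(Z)+3\ell_*Z_2^2$, we have $\inf F_2>0$ for $\ell=\ell_*$.

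\section{The cell parameters}\label{sec:cell}

Let $N$ be a large even integer, let $h=\pi/N$, and let $\eta>0$ be small depending on $N$. In this section $o(1)$ refers to the limit $\eta\to0$ followed by $N\to\infty$. Set
\begin{equation}\label{A}
A(w)=A_0(w)-\eta|\hat w|^2+\eta h^{-2}\big(\ell w_4^2+(\ell+b)w_5^2\big).
\end{equation}
All configurations will be invariant under the reflections in the coordinates $w_k$, and under the rotation by $2h$ in the $(w_2,w_3)$-plane.

\subsection{Rungs, rings and pairs}

Choose a sequence of \emph{types} $\sigma\in\{1,2\}^\Z$. Cell $j$ starts at $t_j$, where $t_{j+1}-t_j=d_j=d+\eta\alpha_j^3$. Its rung lies at $t_j$, and has masses $1+\eta\alpha_j^1$ and width $1+\eta\alpha_j^2$. The other points have $w_k=0$ for $k\notin\{2,3,4,5\}$. We describe them in the chart $(Z,z)\in\R^3\times\R^2$ given by
\begin{align*}
t&=t_j+d_j/2+\eta^{3/4}z_1,\\
(w_2+\mathrm iw_3,w_4,w_5)&=(R+\eta^{3/4}z_2)\Big(\sqrt{1-h^2(Z_2^2+Z_3^2)}\,\mathrm e^{\mathrm ihZ_1},\,hZ_2,\,hZ_3\Big).
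\end{align*}
Their masses are measured in the unit $\eta R^2(Rh)^s$.

The \emph{ring} consists of the points $Z=(k,0,0)$ with $k\in\sigma_j\Z$. It has two orbits for type 1 and one orbit for type 2. Each orbit has its own coordinate $z$ near $0$, and its own mass $\nu$ near $\sigma_j^s/(2\zeta(s))$.

A cell of type 1 also contains the orbit of a \emph{pair}. It has parameters $z$ near $0$, $(Z_1,Z_2)$ near $(\frac12,\sqrt{U_*})$, $\kappa$ near $4b/s$, and $e=e_j$ near $0$. With $\xi=\sqrt{e_+}$, it consists of the points $(Z_1,Z_2,\pm\xi)$, each of mass $\kappa\xi^2(2\xi)^s$. If $e\le0$, it is only a marked point of mass zero.

Let $\vartheta_j$ collect $\alpha_j$ and the deviations of all these parameters from their stated values. We use the norm of $\ell^\infty(\Z)$. Let $H$ be the regular part at the point considered, and put $\bar H=H/(\eta R^2)$. Define $\mathcal G_j(\vartheta,\ell)$ by the following rows:
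\begin{equation}\label{rows}
\begin{aligned}
\text{rung:}&\quad \eta^{-1}\big(H,\ \partial_{w_1}H,\ \tau_j-\tau_*\big);\\
\text{ring:}&\quad \eta^{-3/2}\nabla_zH,\quad \bar H;\\
\text{pair:}&\quad \eta^{-3/2}\nabla_zH,\quad \bar H+(\kappa+b)\min(e,0),\quad \nabla_{Z_1,Z_2}\bar H,\quad \xi^{-1}\partial_{Z_3}\bar H.
\end{aligned}
\end{equation}
For $e\le0$ the last row means its limit as $\xi\downarrow0$. In a cell of type 2, the unused parameters are kept with trivial equations, so the parameter space does not depend on $\sigma$.

\begin{lemma}\label{model}
There is a piecewise linear map $\mathcal G^0(\vartheta,\ell)$, independent of $N$ and $\eta$, with $\mathcal G^0(0,\ell_*)=0$. It is a bi-Lipschitz bijection in $\vartheta$, uniformly in $\sigma$. We have $\mathcal G(0,\ell_*)=o(1)$, and on $\{\|\vartheta\|,|\ell-\ell_*|\le\eps_0\}$ the map $\mathcal G-\mathcal G^0$ has Lipschitz constant $O(\eps_0)+o(1)$.
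\end{lemma}

\begin{proof}
All sums over cells converge with their derivatives, because $s\ge2$. The ring and the pairs of one cell have total mass $O(\eta N^{1-s})$. Their effect on the rung rows, and on the rows of the other cells, is therefore $o(1)$.

In the chart of cell $j$, the field of the rungs with the form $A_0$ does not depend on $Z$. By Lemma~\ref{positive} it equals $\eta^{3/2}B(z)+\eta R^2(\mathcal C\alpha)_j+O(\eta^{7/4})$. Here $B$ is a positive definite form and $\mathcal C$ is a bounded linear operator. The rest of the field has $z$-derivatives $O_N(\eta^{7/4})$. Apart from the pairs, the field divided by $\eta R^2$ thus converges, with derivatives, to
\[
\ell Z_2^2+(\ell+b)Z_3^2-1+(\mathcal C\alpha)_j+\sum_{k\in\sigma_j\Z}\nu_k|Z-(k,0,0)|^{-s}.
\]
All these functions are smooth functions of $Z_3^2$ near $Z^*$. At one point of a pair, its partner adds $\kappa e_+$ to $\bar H$ and $-s\kappa/2$ to the last row, up to the factor $(1+\eta^{3/4}z_2/R)^{-s}$. It adds nothing to $\nabla_{Z_1,Z_2}\bar H$. Every other contribution of a pair carries the factor $e_+^{1+a}$.

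Expand to first order, and denote deviations by a tilde. This gives the rows of $\mathcal G^0$:
\begin{equation}\label{triangular}
\begin{gathered}
\mathcal A\alpha,\qquad \nabla B(z),\qquad C_{\sigma_j}\tilde\nu+L(\alpha),\qquad (1+4/s)b\,e+U_*\tilde\ell+L(\alpha,\tilde\nu),\\
D^2_{Z_1,Z_2}F_1(Z^*)\tilde Z+L(\tilde\nu,\tilde\ell,e_+),\qquad -\tfrac s2\tilde\kappa+L(\tilde\nu,\tilde\ell,e_+,\tilde Z).
\end{gathered}
\end{equation}
Each $L$ denotes a bounded linear expression. We have $C_2=2^{1-s}\zeta(s)$, and the matrix $C_1$ has the nonzero eigenvalues $2\zeta(s)$ and $2(2^{1-s}-1)\zeta(s)$. The system is triangular, with invertible diagonal blocks.
\end{proof}

Fix $\eps_0$ small, and then $\eps_1\ll\eps_0$. Let $|T-\tau_*|\le\eps_1\eta$ and $|\ell-\ell_*|\le\eps_1$. By the contraction principle, the system
\begin{equation}\label{local}
\mathcal G(\vartheta,\ell)=\eta^{-1}\iota(T-\tau_*)
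\end{equation}
has a unique solution with $\|\vartheta\|\le\eps_0$. If $\sigma\equiv i$, this solution is a constant sequence $\Theta_i(T,\ell)$. Let $\Phi_i(T,\ell)$ be its value of $f$, and let $e(T,\ell)$ be the $e$-component of $\Theta_1$. By Lemmas~\ref{inverse} and~\ref{model}, $\Phi_i(\cdot,\ell)$ maps the interval of $T$ into itself with Lipschitz constant at most $\frac12$. Denote its fixed point by $T^{(i)}(\ell)$.

\subsection{The two types have different stresses}

\begin{lemma}\label{interval}
There is a nondegenerate compact interval $I$, within $o(1)$ of $\ell_*$, such that for each $\ell\in I$,
\[
e(T^{(1)}(\ell),\ell)\ne0,\qquad e(\bar T,\ell)=0\quad\text{for some }\bar T\in(T^{(1)}(\ell),T^{(2)}(\ell)).
\]
\end{lemma}

\begin{proof}
Fix $N$ large. Consider configurations of period $d'$ without pairs, with a regular ring of $k=2N$ or $k=N$ equal masses $\mathsf m$ in each midplane. We allow $\mathsf m$ to have either sign. The unknowns are the mass and width of the rungs, the radius of the ring, and $\mathsf m$.

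At $(\eta,d')=(0,d)$ and $\mathsf m=0$, the Jacobian of the balance equations is invertible. Indeed, the radius enters only its own equation, and the rung block is invertible. After this block is eliminated, the coefficient of $\mathsf m$ is comparable to $k^s$, with an error $O(k)$. We obtain two analytic families near $(0,d)$, independent of $\ell$. By Lemma~\ref{inverse}, the stress $T$ can replace $d'$ as a coordinate.

Let $T_1$ and $T_2$ be the stresses at which $\tau=f$, for $k=2N$ and $k=N$ respectively. Both are $\tau_*+o(1)\eta$. By \eqref{virial}, each is a critical value of $-\mathsf E/d'$ in all the variables. Hence
\[
\partial_\eta T_i=(1+o(1))\,k\mathsf mR^2/d.
\]
The total masses $k\mathsf m$ of the two rings have ratio $2^{s-1}+o(1)$, and the second is larger. Therefore $T_1<T_2$.

Take $k=2N$ and $\mathsf m>0$. Let $\Lambda(\eta,d')$ be the value of $\eta\ell$ at which the field and its gradient vanish at a point near $Z^*$ with $Z_3=0$. Divide the field by $\mathsf m$, and scale normal displacements by $\mathsf m^{3/4}$. The computation of Lemma~\ref{model} shows that these equations are nondegenerate in $(z,Z_1,Z_2,\Lambda/\mathsf m)$. Thus $\Lambda$ is analytic and $\Lambda\asymp\mathsf m$, wherever $\mathsf m>0$ in a fixed neighborhood of $(0,d)$.

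We claim that, for small $\eta$, $\Lambda(\eta,\cdot)$ is not constant on the component of $\{\mathsf m>0\}$ containing $d$. Otherwise $\mathsf m\asymp\eta$ there, so this component is the whole interval of $d'$. Letting $\eta\to0$, we get $\mathsf m(0,\cdot)\equiv0$. The fields of all nearby ladders then have minimum zero. Rescale these ladders to unit mass and width. Their gaps $x$ fill an interval, since $\lambda$, $g$ and the ratio of gap to width determine the ladder. Use \eqref{lambda} to define $\lambda(x)$ and $g(x)$, and let $V_x$ be the function $V$ for the gap $x$. On that interval, the quantity
\[
\min_{U>-(1+x^2)/4}\Big[\frac{\lambda_*}{\lambda}\lambda(x)U-g(x)+V_x(U)\Big]
\]
vanishes. The bracket has positive second derivative in $U$ and tends to infinity at both ends. So the minimum is analytic in $x\in(0,\infty)$. It is negative for large $x$, as one sees at $U=0$. This contradiction proves the claim.

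Regard $\Lambda$ as a function of $T$, and choose $I$ with $\eta I\subset\Lambda((T_1,T_2))\setminus\{\Lambda(T_1)\}$. By local uniqueness, $T^{(2)}=T_2$. For the same reason, $e(T,\ell)=0$ if and only if $\eta\ell=\Lambda(T)$, and in that case $\Theta_1(T,\ell)$ is the configuration without pairs.

Let $\ell\in I$, and take $\bar T\in(T_1,T_2)$ with $\Lambda(\bar T)=\eta\ell$. In the family without pairs, $f$ is a contraction in $T$ with fixed point $T_1$. Hence $\Phi_1(\bar T,\ell)<\bar T$, and so $T^{(1)}(\ell)<\bar T$. Finally, $e(T^{(1)}(\ell),\ell)=0$ would force $T^{(1)}(\ell)=T_1$ and $\eta\ell=\Lambda(T_1)$, which we excluded.
\end{proof}

From now on $N$, $\eta$ and $I$ are fixed, and constants may depend on them.

\section{The projected equation for one bubble}\label{sec:bubble}

Let $Q=(1+|x|^2)^{-a}$, and let $\mathcal L$ be the positive multiple of $(-\Delta)^m$ with $\mathcal LQ=Q^p$. We work with $\mathcal Lu=u^p$. The fundamental solution is $\Gamma=\gamma_0|X|^{-s}$, where $\gamma_0\int Q^p=1$, and $Q=\Gamma*Q^p$. Put
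\[
\mathcal D_0'=x\cdot\nabla,\quad \mathcal D_0=a+\mathcal D_0',\qquad \mathcal D_k=\mathcal D_k'=\partial_k\quad(1\le k\le n),\qquad Y_k=\mathcal D_kQ.
\]
Fix a smooth radial cutoff $0\le\chi\le1$, equal to one on $B_{1/2}$ and supported in $B_1$.

\begin{lemma}\label{bubble}
Let $\phi$ be a bounded function and $\varrho>1$, with $\|\phi\|_\infty+\varrho^{-1}$ small. There is a unique small $(v,c)\in L^\infty(\R^n)\times\R^{n+1}$ such that $U=Q(1+v)$ and $G=\chi(\cdot/\varrho)U^p$ satisfy
\begin{equation}\label{inner}
U=\Gamma*G+Q\phi+\sum_kc_kY_k,\qquad \gamma_0\int G=1,\qquad \int xG=0.
\end{equation}
One has $\|v\|_\infty\lesssim\|\phi\|_\infty+\varrho^{-1}$, and $v$ is uniformly Lipschitz in $(\phi,\log\varrho)$. If $Q\phi=H$ on $B_\varrho$, with $H\in C^1$, and
\begin{equation}\label{poho}
\int G\,\mathcal D_kH+\frac1{p+1}\int U^{p+1}\mathcal D_k'[\chi(\cdot/\varrho)]=0\qquad(0\le k\le n),
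\end{equation}
then $c=0$.
\end{lemma}

\begin{proof}
Put $\mathcal Kv=Q^{-1}\Gamma*(Q^pv)$. Under stereographic projection, $\mathcal K$ is a multiple of the operator with kernel $|\omega-\omega'|^{-s}$ on $S^n$. It is compact on $L^\infty$. By the Funk--Hecke formula, its eigenvalue on harmonics of degree $l$ is $\prod_{0\le i<l}(a+i)/(n-a+i)$. This equals $1/p$ only for $l=1$, and that eigenspace is spanned by the $Y_k/Q$. The linear part of \eqref{inner} is
\[
(v,c)\mapsto\Big(v-p\mathcal Kv-\sum c_kY_k/Q,\ \int Q^pv,\ \int xQ^pv\Big).
\]
It has index zero. On its kernel, projection onto degree one gives $c=0$, so $Qv$ is a combination of the $Y_k$. The moment conditions force $v=0$, since $\int Q^{p-1}Y_0\ne0$ and $\int x_kQ^{p-1}Y_k\ne0$. Thus the linear part is invertible.

The remainder $\chi(\cdot/\varrho)(1+v)^p-1-pv$ is $O(v^2+\mathbf 1_{|x|>\varrho/2})$. The image of this indicator under $\mathcal K$ and under the two moments is $O(\varrho^{1-2m})$. The contraction principle gives the first assertions.

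Symmetry and homogeneity of $\Gamma$ give $\int G\,\mathcal D_k(\Gamma*G)=0$. Since $a=n/(p+1)$, integration by parts shows that the second term of \eqref{poho} is $-\int G\,\mathcal D_kU$. So \eqref{poho} says that $\sum_lc_l\int G\,\mathcal D_kY_l=0$. This matrix is close to $-p\int Q^{p-1}Y_kY_l$, which is invertible.
\end{proof}

\section{Solving the parameters and removing the multipliers}\label{sec:solve}

\subsection{The array in the cusp}

Let $J$ be a large integer, and let $\|\vartheta\|\le\eps_0$. Let $\mathsf M_j$ be the mass of cell $j$. Start from $\delta_J=J^{-1/s}$ and $y_J=\exp(-J^{1-1/s})$, and define
\begin{equation}\label{recursion}
\theta_j=\delta_jy_j,\qquad y_{j+1}=y_j-d_j\theta_j,\qquad \delta_{j+1}^2=\delta_j^2-g^{-1}s(s+1)\mathsf M_j\delta_j^{s+2}.
\end{equation}
The increments of $\delta_j^{-s}$ lie between two positive constants. Hence
\begin{equation}\label{scales}
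\delta_j\asymp j^{-1/s},\qquad |\log y_j|\asymp j^{1-1/s},\qquad g\delta_j^2=s(s+1)\sum_{l\ge j}\mathsf M_l\delta_l^{s+2}.
\end{equation}
For each point $(t_j+t,w)$ of mass $M$ in a cell $j\ge J$, we place the mass $\theta_j^{s+2}M$ at the two points $(\pm(y_j-\theta_jt),\theta_jw)$. Call the resulting points and masses $q_i$ and $M_i$. All functions below are even in $y$ and have the symmetries of Sect.~\ref{sec:cell}. Let $\Pi$ denote the Taylor polynomial of degree two at $X=0$, and put
\[
\mathcal P=\sum_iM_i(1-\Pi)|X-q_i|^{-s}.
\]

A dot will denote differentiation along a segment of unit speed in the unknowns and in $\ell$. From \eqref{recursion},
\begin{equation}\label{dots}
|\dot\delta_j|\lesssim\delta_j,\qquad |(\log y_l/y_j)^\cdot|+|(\log\theta_l/\theta_j)^\cdot|\lesssim|\log y_l/y_j|,\qquad |\dot y_j|\lesssim jy_j.
\end{equation}
Call two cells $j,l$ on the side $y>0$ \emph{close} if $|j-l|\le\min(j,l)^{1/s}$. For $j\ge2J$ and $|X-(y_j,0)|\le C\theta_j$, we claim that
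\begin{equation}\label{expansion}
\mathcal P=\sum_{\text{close cells}}M_i|X-q_i|^{-s}-g\delta_j^2\Big(y^2-\frac{|w|^2}{s+1}\Big)+\mathcal R_j,\qquad |D^k\mathcal R_j|\lesssim\delta_j^3y_j^{2-k}.
\end{equation}
To see this, note that a dyadic annulus of radius $y_l$ carries mass $O(\delta_l^{s+1}y_l^{s+2})$. The cells that are not close lie at distance $\gtrsim y_j$ from $X$. Outer annuli contribute $O(\delta_l^{s+1}y_j^3/y_l)$. Inner annuli contribute $O(\delta_l^{s+1}y_ly_j)$, apart from their quadratic Taylor terms. The quadratic term of the two copies of cell $l$ is
\[
-s\mathsf M_l\delta_l^{s+2}\big((s+1)y^2-|w|^2+O(\delta_l|X|^2)\big).
\]
Summing over $l\ge j$ by \eqref{scales}, and using $s\ge2$, gives \eqref{expansion}. The same bounds hold for the dot of $y_j^{-2}\mathcal R_j(y_j\,\cdot)$, since the logarithms in \eqref{dots} are absorbed by the geometric decay. The same decomposition gives, for $|X|\asymp y_j$,
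\begin{equation}\label{far}
\mathcal P\ge-C\theta_j^2,\qquad\text{and}\qquad |\mathcal P|+|X|^2|D^2\mathcal P|\le C_\eps\theta_j^2\quad\text{if }|w|\ge\eps|X|.
\end{equation}

\subsection{The correction}

Put $r_0=4y_J$. The correction $\psi$ ranges over the symmetric functions on $B_{r_0}$ with $|D^k\psi|\le|X|^{5/2-k}$ almost everywhere for $k\le4$. This set is complete for the norm $\max_{k\le2}\sup|X|^{k-5/2}|D^k\psi|$. We write $\lessapprox$ for a bound up to a fixed power of $|\log|X||$, or equivalently of the cell index. A dyadic annulus contains $\lessapprox1$ points $q_i$.

Let $q_i$ belong to cell $j$. The field acting on it is
\[
H_i=A+\mathcal P+\psi-M_i|X-q_i|^{-s}.
\]
If $M_i>0$, put
\[
\omega_i=M_i^{1/(s+2)},\qquad \mu_i=M_i^{1/a}=\omega_i^{2+4/s},\qquad \rho_i=\omega_i/j,\qquad L_i=y_j^2/\omega_i^2.
\]
Then $\omega_i\asymp\theta_j$ for rungs and rings, and $\omega_i\asymp\theta_j\sqrt{e_j}$ for pairs. The other points lie at distance $\gtrsim\omega_i$ from $q_i$, so the balls $B_{4\rho_i}(q_i)$ are disjoint. We have $|\dot\omega_i|+|\dot q_i|\lessapprox L_i\omega_i$. On $B_{4\rho_i}(q_i)$, in coordinates centered at $q_i$,
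\begin{equation}\label{Hbounds}
\begin{gathered}
|D^2H_i|+\omega_i|D^3H_i|\lesssim1,\qquad |D^k(H_i-\psi)^\cdot|\lessapprox L_i\omega_i^{2-k}\quad(k\le3),\\
|D^k\dot\psi|\lessapprox y_j^{5/2-k}\quad(k\le2).
\end{gathered}
\end{equation}

Before the balance equations are solved, $H_i$ may be too large for a very light bubble. We therefore introduce
\[
\varsigma_i=\min\big\{1,\ \omega_i^2/(|H_i(q_i)|+\omega_i|\nabla H_i(q_i)|)\big\}.
\]
Then $|\varsigma_iH_i|+\omega_i|\varsigma_i\nabla H_i|\lesssim\omega_i^2$ on the ball, and $|\dot\varsigma_i|\lessapprox L_i\varsigma_i$. Apply Lemma~\ref{bubble} with
\[
\varrho=\rho_i/\mu_i,\qquad \phi(x)=\chi(x/2\varrho)\,\mu_i^a\varsigma_iH_i(q_i+\mu_ix)/Q(x).
\]
Here $\|\phi\|_\infty\lesssim j^{-s}$, and we get $\|\dot v\|_\infty\lessapprox L_i$. Scale back, and set
\[
U_i=\mu_i^{-a}U\Big(\frac{X-q_i}{\mu_i}\Big),\quad \chi_i=\chi\Big(\frac{X-q_i}{\rho_i}\Big),\quad \tilde\chi_i=\chi\Big(\frac{X-q_i}{4\rho_i}\Big),\quad G_i=\chi_iU_i^p.
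\]
The probability density $\gamma_0G_i/M_i$ has mean $q_i$. Its second moment is $O(\mu_i^2)$, because $m\ge2$. Put $V_i=\Gamma*G_i-M_i|X-q_i|^{-s}$ and
\begin{equation}\label{u}
u=A+\mathcal P+\psi+\sum_i\tilde\chi_iV_i,\qquad \mathcal N=\chi(X/r_0)\Big(1-\sum_i\chi_i\Big)u_+^p.
\end{equation}
The equation for the correction is
\begin{equation}\label{outer}
\psi=\Psi:=(1-\Pi)\Big[\Gamma*\mathcal N+\sum_i(1-\tilde\chi_i)V_i\Big].
\end{equation}

\begin{lemma}\label{outerlemma}
Uniformly in $J$ and $\sigma$, one has $|D^k\Psi|\lesssim|X|^{3-k}$ for $k\le4$, and $|D^k\dot\Psi|\lesssim|X|^{3-k}$ for $k\le2$.
\end{lemma}

\begin{proof}
For $|X-q_i|\ge2\rho_i$, the moment conditions give $|D^kV_i|\lesssim M_i\mu_i^2|X-q_i|^{-s-2-k}$. A dot costs a factor $\lessapprox L_i$. Thus $D^k((1-\tilde\chi_i)V_i)$ is $\lessapprox\omega_i^{4-k}\lesssim y_j^{4-k}$ for $k\le4$, and its dot is $\lessapprox y_j^{4-k}$ for $k\le2$. At distance $\gtrsim y_j$ from $q_i$, both bounds hold for all $k$, with the indicated decay. After subtraction of the Taylor polynomial, the contribution is $\lessapprox y_j|X|^{3-k}$. This is summable over $i$.

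Outside the balls $B_{\rho_i/2}(q_i)$ we have $|u|+|X||\nabla u|+|\dot u|\lessapprox|X|^2$, since $L_i\omega_i^2=y_j^2$. Hence $\mathcal N=\mathcal N_0+\sum\mathcal N_i$, where $|\mathcal N_0|+|X||\nabla\mathcal N_0|\lessapprox|X|^2$, and where $\mathcal N_i$ is supported in $B_{\rho_i}(q_i)$ with $|\mathcal N_i|+\rho_i|\nabla\mathcal N_i|\lessapprox y_j^2$. Also
\[
|\dot{\mathcal N}|\lessapprox|X|^2+\sum_iL_iy_j^2\,\mathbf 1_{B_{\rho_i}(q_i)}.
\]
Since $2m\ge4$, the potential of $\mathcal N_0$ is bounded in $C^4$, and that of a bounded function is bounded in $C^3$. By scaling, $|D^k\Gamma*\mathcal N_i|\lessapprox y_j^2\rho_i^{2m-k}$ for $k\le4$. The $i$th term in the bound for $\dot{\mathcal N}$ gives $\lessapprox y_j^4\omega_i^{2-k}$ for $k\le2$. These terms are summed as before.
\end{proof}

\subsection{The reduced equations}

Center the operators $\mathcal D_k$ at $q_i$, and define
\[
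\mathcal B_{i,k}=\frac{\gamma_0}{M_i}\Big[\int G_i\,\mathcal D_kH_i+\frac1{p+1}\int U_i^{p+1}\mathcal D_k'\chi_i\Big].
\]
We claim that
\begin{equation}\label{balance}
\begin{gathered}
\mathcal B_{i,0}=aH_i(q_i)+\omega_i^2\mathcal E_{i,0},\qquad \mathcal B_{i,k}=\partial_kH_i(q_i)+\omega_i\mathcal E_{i,k}\quad(k\ge1),\\
|\mathcal E_i|\lessapprox\omega_i^2,\qquad|\dot{\mathcal E}_i|\lessapprox y_j.
\end{gathered}
\end{equation}
By the moment conditions, the first integral gives errors $O(\mu_i^2\|D^2H_i\|_\infty)$ and $O(\mu_i^2\|D^3H_i\|_\infty)$. The second gives $\lessapprox\omega_i^{2p+2m}$ and $\lessapprox\omega_i^{2p+2m-1}$. By \eqref{Hbounds}, a dot costs a factor $\lessapprox L_i$ in every term except those containing $\dot\psi$. Those are bounded by $\mu_i^2\|D^2\dot\psi\|_\infty$ and $\mu_i\|D^2\dot\psi\|_\infty$. This proves \eqref{balance}. At a marked point of mass zero we define $\mathcal B_i$ by \eqref{balance}, with $\mathcal E_i=0$.

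For $j\ge2J$ we impose the rows \eqref{rows}, with two changes. The regular value and gradient are replaced by $\theta_j^{-2}\mathcal B_{i,0}/a$ and $\theta_j^{-1}\mathcal B_{i,k}$, where the $t$-axis points in the direction of $-y$. The stress row is replaced by
\begin{equation}\label{sumrow}
\eta^{-1}\theta_j^{-s-3}\sum M_i\mathcal B_{i,y}=0,
\end{equation}
summed over the points with $y>0$ in the cells $l>j$. For $j<2J$ we simply impose $\mathcal G_j=0$. We call these the \emph{reduced equations}.

Put $f_l=2g\mathsf M_l/((s+3)d_l)$ and
\begin{equation}\label{T}
T_j=\sum_{l>j}p_{jl}f_l,\qquad p_{jl}=\frac{\theta_l^{s+3}-\theta_{l+1}^{s+3}}{\theta_{j+1}^{s+3}}\qquad(j\ge2J).
\end{equation}
Put $T_j=\tau_*$ for $j<2J$. The weights $p_{jl}$ are positive, are $O(\delta_j)$, and have sum one. Their sum over $l>j+Kj^{1/s}$ tends to zero as $K\to\infty$, uniformly in $j$. Moreover $|T_{j+1}-T_j|\lesssim\delta_j$ for $j\ge2J$.

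\begin{lemma}\label{reduced}
The reduced equations have the form
\[
\mathcal G_j(\vartheta,\ell)-\eta^{-1}\iota(T_j-\tau_*)+\mathcal S_j(\vartheta,\psi,\ell)=0.
\]
Here $\mathcal S_j=0$ for $j<2J$, and $|\mathcal S_j|+|\dot{\mathcal S}_j|\lesssim\delta_j^{1/2}$ for $j\ge2J$.
\end{lemma}

\begin{proof}
The function $\psi$ and the errors in \eqref{balance} contribute $\lessapprox y_j^{1/2}$, with their dots. For the last row of a pair we use $\omega_i\asymp\theta_j\xi$. We also use that $\psi$ is even in $w_5$, so that $\xi^{-1}\partial_{Z_3}\psi$ is Lipschitz in $\xi^2$ by the bound on $D^4\psi$.

It remains to treat $A+\mathcal P$. In the coordinates of cell $j$, that cell agrees exactly with the model. In a close cell $l$, masses and distances have relative error $O(\delta_j|l-j|)$, and so do their dots, by \eqref{dots}. The total error in the sums, including the missing tail, is $O(\delta_j|\log\delta_j|)$. The other terms of \eqref{expansion}, divided by $\theta_j^2$, equal $-g+O(\delta_j)$, with derivatives. This treats all rows except \eqref{sumrow}.

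In \eqref{sumrow}, the forces between close cells $l,l'>j$ cancel in pairs. The forces across the cut give $\theta_j^{s+3}(\tau_j+O(\delta_j|\log\delta_j|))$. By \eqref{expansion} and \eqref{recursion}, the remaining contribution of cell $l$ is
\[
-2g\mathsf M_l\delta_l\theta_l^{s+3}(1+O(\delta_l))=-f_l(\theta_l^{s+3}-\theta_{l+1}^{s+3})(1+O(\delta_l)).
\]
Summation gives $-T_j$, with an error $O(\delta_j)$. The dots of the errors obey the same bounds, since $\sum_l|\dot p_{jl}|\lesssim1$ by \eqref{dots}.
\end{proof}

\begin{proposition}\label{exact}
Fix $J$ large. For every $\sigma$ and $\ell\in I$, equation \eqref{outer} and the reduced equations have a unique solution $(\vartheta,\psi)$ in the sets above. It has the following properties.
\begin{enumerate}
\item[(a)] $\|\vartheta\|$ is as small as we wish, if $N$, $\eta^{-1}$ and $J$ are chosen large in this order.
\item[(b)] Each $\vartheta_j$ is continuous in $(\sigma,\ell)$ for the product topology, and uniformly Lipschitz in $\ell$. In every cell of type 1,
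\[
e_j(\ell')-e_j(\ell)\le-c(\ell'-\ell)\qquad(\ell<\ell').
\]
\item[(c)] There is $r_1>0$, independent of $\sigma$ and $\ell$, such that $\mathcal Lu=u_+^p$ in $B_{r_1}\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathsf P$ be the matrix $(p_{jl})$ at $\vartheta=0$, with zero rows for $j<2J$. The quantities $f_l-\tau_*$, $\dot f_l$ and $\sum_l|\dot p_{jl}|$ are $O(\eta)$, with constants independent of $\eta$. Therefore $\eta^{-1}(T_j-\tau_*)$ differs from $(\mathsf Pf'\alpha)_j$ by a map of small size and small Lipschitz constant.

We have $\sum_l|p_{jl}-p_{j,l+1}|\lesssim\delta_j$ at $\vartheta=0$. By Lemma~\ref{inverse}, it follows that
\[
\|\mathsf Pf'\mathcal A^{-1}\iota\|\to\frac1{s+3}\qquad\text{as }J\to\infty.
\]
So $\mathcal A-\iota\mathsf Pf'$ has a uniformly bounded inverse. Substitute it for the first block of \eqref{triangular}. The resulting map is still bi-Lipschitz. By Lemmas~\ref{model} and~\ref{reduced}, the reduced equations are a small Lipschitz perturbation of it. By Lemma~\ref{outerlemma}, $\Psi$ takes values in the set of corrections, and has Lipschitz constant $O(r_0^{1/2})$. The contraction principle gives existence, uniqueness, (a), and the Lipschitz bound in (b).

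Subtract the equations for $\ell$ and $\ell'$. The first four expressions in \eqref{triangular} give
\[
e_j(\ell')-e_j(\ell)=\Big(-\frac{U_*}{(1+4/s)b}+O(\eps_0)\Big)(\ell'-\ell).
\]
If the data $(\sigma,\ell)$ converge, then a subsequence of the solutions converges, coordinatewise in $\vartheta$ and in $C^2_{\rm loc}$ in $\psi$. By dominated convergence the limit solves the limiting equations. Uniqueness gives continuity, and (b) is proved.

Take differences of consecutive rows \eqref{sumrow}, and use the symmetries. We find $\mathcal B_i=0$ in all cells $j>2J$. By \eqref{balance}, $\varsigma_i=1$ there. Lemma~\ref{bubble} then removes the multipliers, so $u=\Gamma*G_i+H_i=U_i$ on $B_{\rho_i}(q_i)$. Quadratic polynomials are annihilated by $\mathcal L$, so \eqref{u} and \eqref{outer} give $\mathcal Lu=\mathcal N+\sum G_i$. This equals $u_+^p$ for $0<|X|<y_{3J}$, and (c) follows.
\end{proof}

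\subsection{Positivity}

In the next lemma, put $e_j=1$ for a cell of type 2.

\begin{lemma}\label{lower}
If $e_j\ne0$ for all $j>2J$, then $u$ is positive and smooth in $B_{r_1}\setminus\{0\}$, and
\[
u\ge c\,\theta_j^2|e_j|\qquad\text{for }y_{j+1}\le|X|\le y_j.
\]
Moreover, $u\to0$ and $-\Delta u\to-\Delta A<0$ as $X\to0$ in every cone $|w|\ge\eps|X|$.
\end{lemma}

\begin{proof}
On $B_{4\rho_i}(q_i)$ we have $u\ge M_i(5\rho_i)^{-s}-C\omega_i^2\ge\omega_i^2$. Outside these balls, $u=A+\mathcal P+\psi$. The limits follow from \eqref{far}, as does the lower bound for $|w|\ge C\theta_j$.

For $|w|\le C\theta_j$, use the coordinates of cell $j$. Then $\theta_j^{-2}u$ is large near the rungs, and is at least $F_0-O_N(\eta)$ elsewhere. By Lemma~\ref{positive}, only the $O_N(\sqrt\eta)$-neighborhood of $S_j$ remains. Use there the coordinates $W=(Z,z')$, where $z'$ is the full normal displacement divided by $\sqrt\eta$. Let $\bar F$ be $\theta_j^{-2}u/(\eta R^2)$, without the potential of the nearest pair. After a fixed linear change of $z'$, the computation in Lemma~\ref{model} shows that $\bar F$ is close to
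\[
F_{\sigma_j}(Z)+b|z'|^2,
\]
locally in $C^2$ away from the ring. It is large near the ring points, and for large $Z_2^2+Z_3^2+|z'|^2$. So we need only consider a cell of type 1 and a small fixed neighborhood of $(Z^*,0)$. There $D^2\bar F\ge2b(1-\eps)$, with $\eps$ as small as we wish. Let $W_0$ be the center of the pair.

If $e_j<0$, the reduced equations say that $W_0$ is a critical point with $\bar F(W_0)=(\kappa+b)|e_j|$. Convexity gives the bound.

If $e_j=\xi^2>0$, they give $\bar F(W_0)\ge-(1+4/s+\eps)b\xi^2$ and $|\nabla\bar F(W_0)|\le\eps\xi$. Put $x=|W-W_0|^2/\xi^2$. By convexity of $r\mapsto r^{-a}$, the potential of the pair is at least $(1-\eps)\frac{8b}s\xi^2(\frac4{1+x})^a$. The tangent line at $x=3$ gives
\[
x+\frac8s\Big(\frac4{1+x}\Big)^a\ge3+\frac8s.
\]
The total is therefore at least $b\xi^2(2+4/s-C\eps)>0$. Smoothness follows from elliptic regularity.
\end{proof}

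\section{The singularity and its rate}\label{sec:end}

We first show that the depths $e_j$ can be brought through zero at arbitrarily small scales.

\begin{lemma}\label{crossing}
Suppose that $\sigma_j=1$ for all large $j$.
\begin{enumerate}
\item[(a)] There is $c>0$ with $|e_j(\sigma,\ell)|\ge c$ for all $\ell\in I$ and all large $j$.
\item[(b)] Let $\sigma^K$ be obtained from $\sigma$ by giving type 2 to the cells $2K\le j\le3K$. Then, for each $\ell\in I$,
\[
\min_{K\le j<2K}|e_j(\sigma^K,\ell)|\to0\qquad\text{as }K\to\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ell$. Consider sequences of indices $j\to\infty$, along which the sequence of types may vary. Suppose first that the type is $i$ on $[j-k,j+k]$, with $k\to\infty$. Shift by $j$ and pass to a pointwise limit. By Lemma~\ref{reduced}, and since $T_{j+1}-T_j\to0$, the limit solves \eqref{local} with constant type and constant $T$. Uniqueness gives
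\begin{equation}\label{freeze}
\vartheta_j-\Theta_i(T_j,\ell)\to0.
\end{equation}

Suppose next that the type is $i$ on $[j,j+kj^{1/s}]$, with $k\to\infty$. We claim that
\begin{equation}\label{relax}
T_j\to T^{(i)}(\ell).
\end{equation}
Let $\epsilon$ be the supremum of $\limsup|T_j-T^{(i)}(\ell)|$ over all such sequences. In \eqref{T}, up to a set of weight $o(1)$, the indices $l$ satisfy the hypotheses of both \eqref{freeze} and \eqref{relax}. For these, $f_l=\Phi_i(T_l,\ell)+o(1)$. Hence $\epsilon\le\epsilon/2$, which proves the claim.

For (a), we get $e_j\to e(T^{(1)}(\ell),\ell)$. The convergence is uniform in $\ell$ by equicontinuity, and the limit is nonzero by Lemma~\ref{interval}.

For (b), \eqref{relax} gives $T_K\to T^{(1)}(\ell)$ and $T_{2K}\to T^{(2)}(\ell)$. The increments of $T_j$ are $O(K^{-1/s})$. Hence there are indices $j\in[K,2K-\log K]$ with $T_j\to\bar T$. By \eqref{freeze} and Lemma~\ref{interval}, $e_j\to e(\bar T,\ell)=0$.
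\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A fixed dilation and multiplication by a constant turn $\mathcal Lu=u^p$ in $B_{r_1}\setminus\{0\}$ into \eqref{pde}. These operations preserve the class of functions satisfying \eqref{phi}. So it suffices to work in $B_{r_1}$.

Outside the balls $B_{4\rho_i}(q_i)$, the function $u$ tends to zero at the origin. On each ball, $\sup u\asymp u(q_i)\asymp M_i^{-1}$. For rungs and rings, \eqref{scales} gives
\begin{equation}\label{height}
M_i^{-1}\asymp\theta_j^{-s-2}\asymp y_j^{-s-2}|\log y_j|^{\frac{s+2}{s-1}},
\end{equation}
which is $o(\varphi)$. For a cell of type 1 with $e_j>0$, let $\mathcal Q_j$ be the supremum of $u/\varphi(|X|)$ over the balls of its pairs. It is continuous in $(\sigma,\ell)$ on $\{e_j>0\}$, and it tends to infinity as $e_j\downarrow0$. A pair has $M_i\asymp\theta_j^{s+2}e_j^{(s+2)/2}$. So by \eqref{phi}, \eqref{height} and \eqref{scales},
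\[
\mathcal Q_j\ge1\quad\Longrightarrow\quad e_j\lesssim|\log y_j|^{\frac2{s-1}-6}\lesssim j^{-2}.
\]

Call $j$ \emph{bad} if it has type 1 and either $-j^{-2}\le e_j\le0$, or $e_j>0$ and $\mathcal Q_j\ge1$. This is a closed condition on $(\sigma,\ell)$. By Proposition~\ref{exact}(b), for fixed $\sigma$ it holds on a set of $\ell$ of measure at most $Cj^{-2}$.

By Lemma~\ref{crossing}(a), there is $j_0$ such that no $j\ge j_0$ is bad when $\sigma\equiv1$. Call $(\sigma,\ell)$ \emph{good} if $\sigma$ is eventually 1, $\ell$ is interior to $I$, no $j\ge j_0$ is bad, and $e_j\ne0$ for the cells $2J<j<j_0$ of type 1. Good data exist, since each $e_j$ has at most one zero in $I$.

\emph{Claim.} Let $k\ge1$. Every neighborhood of a good $(\sigma,\ell)$ contains good data with $\mathcal Q_j>1-1/k$ for some $j>k$.

To prove this, choose $\eps>0$ so that $(\sigma,\ell')$ is good and lies in the neighborhood for all $\ell'\in I'=[\ell-2\eps,\ell+2\eps]$. This is possible by Lemma~\ref{crossing}(a). Choose $j_1>\max(k,j_0)$ with $C\sum_{j>j_1}j^{-2}<\eps$. For large $K$, the set $\{\sigma^K\}\times I'$ lies in the neighborhood. By continuity, the conditions on the indices $j\le j_1$ still hold on it.

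By Lemma~\ref{crossing}(b) and Proposition~\ref{exact}(b), for large $K$ some $e_j(\sigma^K,\cdot)$ with $j>j_1$ vanishes in $(\ell-\eps,\ell+\eps)$. By the choice of $j_1$, there is $\ell_1\in[\ell-2\eps,\ell-\eps]$ such that $(\sigma^K,\ell_1)$ is good. By Lemma~\ref{crossing}(a), only finitely many indices are ever bad for $\sigma^K$. So there is a least $\ell_2>\ell_1$ at which some $j>j_1$ is bad, and $\ell_2\in I'$.

Since $e_j$ decreases with $\ell$, and $\mathcal Q_j\to\infty$ as $e_j\downarrow0$, minimality forces $e_j(\ell_2)>0$ and $\mathcal Q_j(\ell_2)=1$. Any point slightly to the left of $\ell_2$ proves the claim.

Apply the claim for $k=1,2,\dots$. At step $k$, choose a compact neighborhood of the new data inside the previous one. Take it so small that the new inequality $\mathcal Q_j>1-1/k$, and the conditions on the indices $j\le j_0+k$, hold throughout it. At a common point of these neighborhoods, no $j\ge j_0$ is bad, no $e_j$ with $j>2J$ vanishes, and $\limsup\mathcal Q_j=1$. Lemma~\ref{lower} now gives positivity, \eqref{rate} and \eqref{negative}.
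\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) A multiple of $|X|^{-s/2}$ solves \eqref{pde}. For $\gamma>s+2$, apply Theorem~\ref{main} with $\varphi=r^{-\gamma}$. Conversely, a solution with the stated property is unbounded, so its singularity is not removable. If $\gamma\le s+2$, then $u=O(|X|^{-s-2})$. The results quoted in the introduction give \eqref{signs} and then \eqref{fowler}. Hence $\gamma=s/2$.

(ii) Take $\varphi=r^{-\beta(s+2)/2}$ in the preceding proof. Let $j\ge j_0$ have type 1. If $e_j>0$, then $\mathcal Q_j<1$ gives $\theta_j^2e_j\gtrsim y_j^\beta$. If $e_j<0$, then $\theta_j^2|e_j|\ge\theta_j^2j^{-2}\gtrsim y_j^\beta$. By Lemma~\ref{lower}, $u\gtrsim|X|^\beta$. Along the indices with $\mathcal Q_j\to1$, the value of $u$ at the center of the pair is $O(\theta_j^2e_j)=O(y_j^\beta)$.

(iii) Take $\sigma\equiv2$, so that there are no pairs. The bound for the maximum, and the unboundedness of $u$, follow from \eqref{height}. For $y_{j+1}\le r\le y_j$, Lemma~\ref{lower} gives $u\gtrsim\theta_j^2$ on the sphere of radius $r$. At the points of this sphere with $|w|=(R+1)\theta_j$, \eqref{expansion} gives $u\lesssim\theta_j^2$. Finally, $\theta_j^2\asymp r^2|\log r|^{-2/(s-1)}$ by \eqref{scales}.
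\end{proof}

\end{document}
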